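# Topological eigenstates as an exact criterion for delocalization in a spin-orbit coupling system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-dimensional electrons with spin-orbit coupling, site disorder, and arbitrarily weak Gaussian disorder in the hopping. We prove that an energy is localized if and only if Kramers doublets of odd Chern parity are exponentially rare near it. Their mean number in an $L\times L$ sample is at least $\exp[-C_*L/\xi-o(L)]$, where $\xi\le\infty$ is the typical localization length and $C_*$ is an absolute constant. No change of a bulk index is assumed. The topological transition defined by this criterion therefore coincides exactly with the Anderson transition.

PACS numbers: 71.30.+h, 72.15.Rn, 71.70.Ej

Whether an electron in a disordered plane can escape localization depends on symmetry. With time reversal and spin rotation intact, scaling theory predicts that every state is localized,$^{1}$ and a proof of pure point spectrum has recently been announced.$^{2}$ A magnetic field allows extended states at quantum Hall transitions, while spin-orbit coupling is believed to allow an entire metallic phase.$^{3}$

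In the quantum Hall problem, extended states are identified by a nonzero Chern number over the torus of boundary phases.$^{4}$ Sheng and Weng$^{5}$ proposed that the spin-orbit transition is topological in the same sense. They split the Kramers degeneracy by an infinitesimal Zeeman term, and found numerically that the density of nonzero Chern integers vanishes near the known critical disorder. It was later understood that a Kramers doublet carries a $\mathbb Z_2$ invariant which needs no symmetry breaking.$^{6}$ Essin and Moore$^{7}$ computed this Chern parity for individual doublets in a numerical study of the metallic phase, and Fu and Kane$^{8}$ gave a field theory in which topological defects drive the transition.

The rigorous results run in one direction: a change of a bulk index forces delocalization.$^{9}$ They give no information on a metal bordered only by trivial insulators. A recent converse$^{10}$ constructs localized Wannier functions for gapped bands of zero Chern number, but it does not concern eigenstates. Must delocalization itself produce topological eigenstates? In this paper we prove that it must. We show that slow decay of the Green function forces two channels to connect every part of the sample. Tuning one bond then creates a crossing between two doublets, and we show that no other crossing cancels the resulting change of parity.

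We take the model of Refs. 3 and 5 on an $L\times L$ torus, with added noise in the hopping:

$$H_{xx}=w_x,\quad H_{x,x+\mathbf e_1}=-t-iV\sigma_y+\kappa g_{x1},\quad H_{x,x+\mathbf e_2}=-t+iV\sigma_x+\kappa g_{x2},\tag{1}$$

and $H_{yx}=H_{xy}^*$. The $w_x$ are uniform on $[-W/2,W/2]$. Each $g$ has the form $g^0+i\,\mathbf g\cdot\boldsymbol\sigma$ with standard Gaussian components. These $9L^2$ parameters, denoted by $\omega$, are independent. The constants $t,V\in\mathbb R$ and $W,\kappa>0$ are arbitrary. The law of $H$ is invariant under translations, and under a quarter turn accompanied by a spin rotation.

We regard spinors and matrix entries as quaternions, with complex scalars acting on the right. Time reversal $\mathcal T$ is right multiplication by $\mathbf j$. Let $H(\theta)$ act on functions with $\varphi(x+L\mathbf n)=\varphi(x)e^{i\theta\cdot\mathbf n}$, $\mathbf n\in\mathbb Z^2$. Its levels $2m-1$ and $2m$ form the $m$th doublet. If this doublet is isolated from the others for all $\theta$, its Chern parity is$^{6,7}$

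$$\nu_m=\frac1{2\pi}\Big[\oint_{\partial M}\mathcal A-\int_M d\mathcal A\Big]\bmod 2,\qquad M=\{0\le\theta_1\le\pi\}.\tag{2}$$

Here $\mathcal A$ is the trace of the Berry connection, taken on $\partial M$ in a frame of the form $(u(\theta),\mathcal Tu(-\theta))$. If such a frame exists on the whole torus, $\nu_m=0$. Let $N_L(I)$ be the mean number of doublets with $\nu_m=1$ whose energy at $\theta=0$ lies in $I$.

Write $G=(H(0)-E)^{-1}$. The inverse typical localization length is

$$\gamma(E)=-\lim_{n\to\infty}\lim_{L\to\infty}\frac1n\,\mathbb E\ln|G(0,n\mathbf e_1)|.\tag{3}$$

The inner limit is taken along any subsequence on which it exists for all $n$. We shall see that the choice is immaterial. As usual, $E$ is called *localized* if, for some $\alpha\in(0,1)$ and $\mu>0$,

$$\mathbb E|G(x,y)|^\alpha\le Ce^{-\mu|x-y|}\tag{4}$$

for all $L$ and all energies in an open interval $I_0\ni E$. Lattice distances are in the sup norm.

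**Theorem.** *There is an absolute constant $C_*$ such that the following holds for every real $E$.*

*(a) For every open interval $I\ni E$,*
$$\liminf_{L\to\infty}L^{-1}\ln N_L(I)\ge-C_*\gamma(E).$$

*(b) $E$ is localized if and only if $\gamma(E)>0$. In that case $N_L(I)\le CL^6e^{-\mu L/50}$ for every compact $I\subset I_0$.*

*Hence $N_L(I)$ is exponentially small for some neighborhood $I$ of $E$ if and only if $E$ is localized.*

Part (a) is the main result. In the proofs, $\mathrm{poly}$ means $CL^A$ with an absolute exponent $A$, and "with high probability" means with probability tending to one. A random variable $X$ is *tame* if $\mathbb P(X>y)\le Ce^{-y/C}$ for $y>0$, uniformly in $L$ and in the sites involved. We use three standard facts.

- **(F1)** For any set $S$ of sites, $\mathbb P(\|G(S,S)\|>y)\le C|S|/y$. This holds even if only the $w_x$ with $x\in S$ are averaged, and also after deleting other sites. It is Wegner's estimate$^{11}$ applied to the Schur complement $G(S,S)^{-1}$.
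- **(F2)** Let $p\ne0$ be a polynomial of bounded degree in boundedly many parameters, and let $\|p\|$ be the largest modulus of its coefficients. Then $\big|\ln(|p|/\|p\|)\big|$ is tame, uniformly in $p$.$^{12}$
- **(F3)** A set defined by a first-order formula with boundedly many real variables and polynomials, of degree $O(L^2)$, has at most $\mathrm{poly}$ components. Semialgebraic families of nonempty sets admit semialgebraic selections, which are smooth off a null set. A positive semialgebraic function of $y$ exceeds a power of $y$ as $y\to\infty$.$^{13}$

Let $f$ be a function of $\omega$, possibly multivalued. Suppose that on almost every coordinate line it takes each value at no more than $\mathrm{poly}$ points of nonzero derivative. The parameters have bounded densities, so changing variables on each line gives

$$\mathbb P\big(|f|\le y\text{ and }|\nabla f|\ge y'\text{ on some branch}\big)\le \mathrm{poly}\cdot y/y'.\tag{5}$$

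We first examine the degeneracies. For equal or adjacent $x,y$, put $\rho_\varphi(x,y)=\varphi(x)\overline{\varphi(y)}$, which is periodic. For a Hermitian operator $\tau=\sum\tau_i|\varphi_i\rangle\langle\varphi_i|$ on an eigenspace of energy $z$, put $\rho_\tau=\sum\tau_i\rho_{\varphi_i}$. Then

$$\mathrm{Tr}\,\tau\,\delta H=\sum_{x,y}\mathrm{Re}\,[\delta H_{xy}\rho_\tau(y,x)],\qquad \sum_y\mathrm{Re}\,[H_{xy}\rho_\tau(y,x)]=z\rho_\tau(x,x).\tag{6}$$

A *crossing* is a double eigenvalue $z$ at a twist $\theta\ne-\theta$.

**Lemma 1.** *Almost surely all doublets are isolated. Write $\omega=(s,\omega')$, where $s$ is one coordinate. For almost every $\omega'$, as $s$ varies, no eigenvalue has multiplicity above two and there are finitely many crossings $(\theta,z,s)$. At each crossing the identity and the compressions $v_1,v_2,v_s$ of $\partial_{\theta_1}H,\partial_{\theta_2}H,\partial_sH$ to the eigenspace are linearly independent.*

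*Proof.* Fix $\theta$, $z$ and a function $\varphi$ whose support $S$ misses some site. Let $l\ge1$ sites outside $S$ be adjacent to $S$. The equation $H(\theta)\varphi=z\varphi$ imposes $4|S|+4l$ real affine conditions on $\omega$.

A linear relation among them is a function $\chi$ on these sites with $\mathrm{Re}\,\bar\chi\varphi=0$ on sites and $\varphi(y)\overline{\chi(x)}+\chi(y)\overline{\varphi(x)}=0$ on bonds. Thus $\chi=\varphi r$, with $r$ imaginary and constant along the bonds of $S$. This gives at most three relations per component of $S$.

At least four bonds leave each component, so there are at most $l$ components, and there is only one if $l\le2$. If $l=1$, then $r$ commutes with both twists, which leaves one relation unless $\theta=-\theta$. The data $(\theta,z,\varphi\bmod\mathbb C^*)$ have dimension $4|S|+1$, or two less if $\theta=-\theta$. In every case, the $\omega$ for which an eigenfunction has a zero form a set of codimension at least two. This set is closed.

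Outside it, multiplicities are at most two, since three eigenfunctions have a combination vanishing at a given site. At a crossing, the map from $\delta\omega$ to the traceless part of the compression of $\delta H$ is onto. Otherwise (6) would give an orthonormal pair with $\rho_{\varphi_1}=\rho_{\varphi_2}$. Then $\varphi_2=\varphi_1q$ with a constant $q$ commuting with the twists, so $q$ would be complex, a contradiction.

The crossings therefore form a semialgebraic manifold of dimension $9L^2-1$. Its projection to $\omega$ is null, and Sard's theorem applied to its projection to $\omega'$ gives the rest. ∎

Each crossing is thus a unit Berry monopole.$^{14}$ Suppose that at some value of $s$ the only crossings join levels $2m$ and $2m+1$ at one pair $\pm\theta$, with $0<\theta_1<\pi$. The flux in (2) then jumps by $\pm2\pi$, so $\nu_m$ changes there.

We next turn to the Green function. For sets $A,A'$ of $k=1$ or $2$ sites, define

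$$d(A,A')=-\ln|\det G(A,A')|,$$

where $|\det|$ is the product of the quaternionic singular values. A *cell* is a site if $k=1$ and a bond if $k=2$.

**Lemma 2.** *If $B$ is a cell, the following are tame:*

*(i) $-d(A,A')$;*

*(ii) $d(A,A')-d(A,B)-d(B,A')$;*

*(iii) $d(A,B)$, if $A\cup B$ has bounded diameter.*

*Proof.* Item (i) follows from (F1). For (ii), write $K=G(B,B)^{-1}=H(B,B)-E-\Sigma_B$. Then

$$G(A,A')=G^B(A,A')+UK^{-1}U',\qquad U=G(A,B)K,\quad U'=KG(B,A'),$$

where $G^B$ is the Green function with $B$ deleted. None of $\Sigma_B,G^B,U,U'$ depends on $H(B,B)$. In the complex representation,

$$p=\det K\,\det G(A,A')=\det\begin{pmatrix}K&-U'\\U&G^B(A,A')\end{pmatrix}$$

is a polynomial in $H(B,B)$. Its value at $K=0$ shows that $\|p\|\ge c\,|\det U\det U'|\,(1+\|\Sigma_B\|)^{-4}$. Since $\ln\|\Sigma_B\|$ and $\ln\|K^{-1}\|$ are tame, (F2) gives (ii).

For a site, $|G(x,x)|=1/|K|$. For a bond $\{x,y\}$ we have $|G(x,y)|\ge|K_{xy}|/\|K\|^2$, and $K_{xy}$ has a bounded density. With (ii), this proves (iii) for $k=1$, also when one site is deleted. For $k=2$, use (ii) and

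$$|\det G(\{z,x\},\{z,y\})|=|G(z,z)|\,|G^{\{z\}}(x,y)|.\qquad∎$$

Thus $d$ is nearly a metric, and the subadditive method familiar from Lyapunov norms of random potentials$^{15}$ applies. Lift $H$ and $G$ periodically to $\mathbb Z^2$. Their joint laws are tight by (F1), and we call any subsequential limit a *limit field*. It has the lattice symmetries, is Hermitian, satisfies $(H-E)G=1$, and inherits Lemma 2.

Let $Q_n=[-n,n]^2$. Each limit field has translation-invariant random seminorms $\gamma_1,\gamma_2$ such that, over cells in $Q_n$,

$$\max_{B,B'}|d(B,B')-\gamma_k(B-B')|=o(n)\quad\text{in probability}.\tag{7}$$

To see this, put $X_n=d(B,B+nv)$ for $v\in\mathbb Z^2$. By (ii), $\mathbb EX_n+C$ is subadditive, so $\mathbb EX_n/n$ converges. Let $f_l$ be the Birkhoff average of $X_l/l$ under the shift by $lv$. Again by (ii),

$$\limsup_n\mathbb E(X_n/n-f_l)^+\le C/l.$$

Since $\mathbb Ef_l=\mathbb EX_l/l$, the sequence $X_n/n$ is Cauchy in $L^1$. By (ii) and (iii), moving either cell a distance $r\ge1$ changes $d$ by $O(r)$ in every $L^p$ norm. The limit is therefore translation invariant and independent of $B$, and it extends to a seminorm. Kolmogorov's continuity criterion makes the convergence uniform, which proves (7).

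**Lemma 3.** *The seminorm $\gamma_1$ is deterministic and the same for all limit fields. It is either zero or a norm, and $\gamma_1(\mathbf e_1)=\gamma(E)$. Moreover $\gamma_2(v)\le C\gamma|v|$, with $C$ absolute.*

*Proof.* Pass to a sequence of $n$ along which (7) holds almost surely in $Q_{Rn}$ for every integer $R$. The entries of $H$ and $G$ there are at most $e^{o(n)}$.

Since $H$ is ergodic, $\gamma_k$ is independent of $H$. Couple two limit fields $G,G'$ so that they share $H$ and are conditionally independent. Their seminorms are then independent. For $x,y$ in a square $Q$,

$$G'(y,x)-G(y,x)=\big(G[H,1_Q]G'\big)(y,x).\tag{8}$$

If $\gamma_1+\gamma_1'$ is a norm, the right side vanishes as $Q$ grows. Then $G=G'$, and $\gamma_1=\gamma_1'$ is a norm.

Suppose some limit field has $\gamma_1\ne0$ with positive probability, and let $G'$ be a copy. A random line with a law invariant under quarter turns is not deterministic. So $\gamma_1+\gamma_1'$, and hence $\gamma_1$, is a norm with positive probability. On that event $\gamma_1'=\gamma_1$ for an arbitrary second limit field, and independence makes $\gamma_1'$ a deterministic norm. By (8), all limit fields then coincide and are a function of $H$. This proves the first two assertions, with (3) following from $L^1$ convergence.

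For nonzero rows $r,r'\in\mathbb H^2$, the quantity $|\det(r;r')|/|r||r'|$ is the sine of the angle between their lines, and so obeys the triangle inequality. Let $P,P'\subset Q_{Rn}$ be lattice paths containing pairs $X$ and $Y$ respectively. Applying that inequality along $P'$ and then along $P$ gives

$$d(X,Y)\ge\min_{\text{bonds }B\subset P,\ B'\subset P'}d(B,B')-CR\gamma n-o(n).\tag{9}$$

Take $X=\{\pm n\mathbf e_1\}$. Let $\Gamma$ consist of the inner and outer boundaries of the squares of radius $n/2$ about these two points. For a unit $c\in\mathbb H^2$ put $\psi=G(\cdot,X)c$, and choose $x\in X$ with $|c_x|\ge1/\sqrt2$. Let $S$ be the square about $x$. Applying $G(0,\cdot)$ to $(H-E)1_S\psi$ gives

$$G(0,x)c_x=-(G[H,1_S]\psi)(0),$$

so $\max_\Gamma|\psi|\ge e^{-\gamma n-o(n)}$. Choosing $c$ to make $\psi$ vanish at one point of $\Gamma$, we obtain a pair $Y\subset\Gamma$ with $d(X,Y)\le C\gamma n+o(n)$.

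Join the points of $X$ either directly, or by a rectangular detour at height $n$ or $-n$. One of these three paths stays at distance at least $n/5$ from $Y$. The points of $Y$ can then be joined in $Q_{2n}$ at distance at least $n/10$ from that path. By (7) and (9),

$$\gamma_2(v)\le C\gamma|v|\quad\text{for some }v\ne0.$$

If $\gamma>0$, then $\gamma_2$ is a function of $H$ and is therefore deterministic. Quarter turns extend the bound to all $v$.

If $\gamma=0$, suppose $\gamma_2\ne0$ with positive probability. Then with positive probability two copies $G,G'$ have nonzero $\gamma_2,\gamma_2'$ with distinct null lines $\ell,\ell'$. In what follows, ranks are understood up to errors $e^{-cn}$. By (9), $G$ has rank one between any two connected sets separated by $\gamma_2$-distance of order $n$, and likewise for $G'$.

For large $R$, cut $\partial Q_{Rn}$ into four arcs, each so separated from $Q_n$ for one of the two fields. Then (8) shows that $G-G'$ has rank at most four on $Q_n$. Let $D$ be a disc about $0$ of radius $\delta n$, and let $D'$ be its translate by $n/2$ along $\ell$. For small $\delta$, $G'(D',D)$ has rank one. Hence $G(D',D)$ has rank at most five.

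Measure height transversely to $\ell$ in units of $\delta n/10$. Take bonds $B_i\subset D$ and $B_i'\subset D'$ at heights $i=1,\dots,6$, and a site $y_*\in D'$ at height $7$. Choose unit vectors $c_i$ such that $\psi_i=G(\cdot,B_i)c_i$ vanishes at $y_*$. By (9), $\psi_i$ is exponentially small on $B_j'$ for $j>i$. Since $d(B_i,B_i')=o(n)$, we have $|\psi_i|\ge e^{-o(n)}$ at one end of $B_i'$. This triangular array has rank six, a contradiction. ∎

Fix a bond $B_0=\{a,b\}$ of the torus and $\varepsilon>0$. With high probability,

$$d(Y,B_0)\le(C\gamma+\varepsilon)L\quad\text{for every pair }Y\text{ of corners of a plaquette}.\tag{10}$$

It suffices to check this along subsequences that converge to a limit field. For a large fixed $l$ and all large $L$, Lemma 3 gives $\mathbb E(d(B,B+l\mathbf e_j)-C\gamma l)^+\le\varepsilon' l$, with $\varepsilon'$ as small as we wish. Summing along the axes by Lemma 2(ii) gives the bound in probability for each bond. Kolmogorov's criterion makes it uniform. Diagonal pairs cost a further $O(\ln L)$ by Lemma 2.

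We now prove part (b), using the standard multiscale and fractional-moment arguments.$^{16,17}$ If (4) holds, Jensen's inequality gives $\gamma>0$. Conversely, let $\gamma>0$ and fix a small $\alpha<1/2$.

Call a translate of $Q_{3n}$ good if its Dirichlet Green function is at most $n^{-50/\alpha}$ between the concentric $Q_n$ and the boundary. By (7), (F1) and the resolvent identity, the probability $p_n$ of being bad tends to zero. Except with probability $Cp_n^2+n^{-20}$, the following hold in $Q_{300n}$:

- All hoppings are at most $n$.
- The Dirichlet resolvents of all $Q_r$ have norm at most $n^{24}$.
- No two translates of $Q_{3n}$ by $n\mathbb Z^2$ are both bad and disjoint.

Let $M(r)$ be the maximum on $Q_r$ of the Green function of $Q_{300n}$ with a source on the boundary. Apply the resolvent identity in $Q_r$ and then in good squares. For $r\in[100n,290n]$ outside an interval of length $15n$, this gives

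$$M(r)\le Cn^{28-50/\alpha}M(r+5n).$$

Four such steps show that $Q_{300n}$ is good. Thus $p_{100n}\le Cp_n^2+n^{-20}$, and $p_n=O(n^{-20})$ along a geometric sequence. Along it, by (F1),

$$\beta_n=\max_{u\in\partial Q_{3n}}\mathbb E|G_{Q_{3n}}(0,u)|^\alpha=O(n^{-10}).$$

Let $G^o$ be the torus Green function with $x+Q_{3n+1}$ deleted. Expand $G(x,y)$ across both sides of the outer layer of this square, and average over that layer by (F1). This gives

$$\mathbb E|G(x,y)|^\alpha\le Cn^2\beta_n\max_{|v-x|=3n+2}\mathbb E|G^o(v,y)|^\alpha.$$

Now $G^o(v,y)-G(v,y)$ is a sum of $O(n)$ terms $G^o(v,z')H_{z'z}G(z,y)$. Condition on everything except $w_v,w_{z'},H_{z'z}$. In these variables $G(z,y)$ is rational of bounded degree, so by (F2) its moment of order $2\alpha$ is at most $C$ times the square of its moment of order $\alpha$. Cauchy–Schwarz and (F1) yield

$$\mathbb E|G(x,y)|^\alpha\le Cn^3\beta_n\max_{|z-x|\le3n+2}\mathbb E|G(z,y)|^\alpha.$$

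For a suitable $n$ the prefactor is below $1/2$, and it remains so near $E$ by continuity. Iteration proves (4).

To count odd doublets, set $\delta=e^{-\mu L/50}$ and place a grid of spacing $\delta^4$ in a slight enlargement of $I$. Except with probability $CL^4\delta$, the following hold:

- All hoppings are at most $L$.
- At every grid energy, $|G(x,y)|\le L^{-6}$ for $|x-y|\ge L/8$.
- The doublets at $\theta=0$ in the enlarged interval are $3\delta$ apart.

The second statement follows from (4), and the third from Minami's estimate.$^{18}$ Its proof carries over to doublets. If $N$ doublets lie in an interval $J$, at least $N-1$ remain after deleting a site. The spectral weight of $J$ at that site has $w_x$-average at most $|J|/W$. Hence $\mathbb EN(N-1)\le(L^2|J|/W)^2$.

Cut off each column of $G$ at distance $L/4$ from its source and remove the twist there by a gauge transformation. This inverts $H(\theta)-E'$, for any grid energy $E'$, up to an error of norm less than one. So no level crosses a grid energy as $\theta$ varies, and each doublet in $I$ keeps a gap of at least $2\delta$.

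The spectral expansion of $G$ at the nearest grid energy shows that its normalized eigenfunction obeys $|\psi(x)||\psi(y)|\le C\delta^3$ for $|x-y|\ge L/8$. Cut off $\psi$ and $\mathcal T\psi$ at distance $L/4$ from their maximum, and extend them with twist $\theta$. They are quasimodes with error $\mathrm{poly}\cdot\delta^3$. Projecting them on the doublet gives a global frame $(u(\theta),\mathcal Tu(-\theta))$, so $\nu=0$. There are $L^2$ doublets, and (b) follows.

Two further lemmas are needed for part (a). The first recovers a twist from the local density. Call a function *$\eta$-spread* if its modulus is at least $\eta$ at three or more corners of every plaquette. Small sites can then be bypassed. So for $\mathbf n=(1,0),(0,1),(1,1)$ there is a path of length $O(L)$, from some $x$ to $x+L\mathbf n$, on which the modulus is at least $\eta$.

**Lemma 4.** *Let $\varphi$ be $\eta$-spread with twist $\theta$. Let $\tau'$ be Hermitian of rank at most two on functions with twist $\theta'$. If $|\rho_\varphi-\rho_{\tau'}|\le\epsilon$ on all sites and bonds, then $\theta'$ lies within $C(L\sqrt\epsilon/\eta)^{1/4}$ of $\theta$ or $-\theta$.*

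*Proof.* We may assume that $L\sqrt\epsilon/\eta$ is small. Write

$$\rho_{\tau'}(x,y)=\langle\chi(x),\chi(y)\rangle=\chi_1(x)\overline{\chi_1(y)}\pm\chi_2(x)\overline{\chi_2(y)}.$$

Along one of the paths, $\zeta=\varphi^{-1}\chi$ satisfies $\langle\zeta(x),\zeta(y)\rangle=1+O(\epsilon/\eta^2)$ for equal or consecutive sites. Normalize each $\zeta(x)$.

For either sign, the group preserving the form is transitive on unit vectors. If $\zeta(x)$ is moved to $(1,0)$, the next vector becomes $(1,0)+O(\sqrt\epsilon/\eta)$, and so is reached by a group element that close to the identity. Multiplying these elements gives

$$\langle\zeta(x+L\mathbf n),\zeta(x)\rangle=1+O(L\sqrt\epsilon/\eta).$$

Restoring the factors $\varphi$ and taking real parts, we find

$$\cos(\theta'\cdot\mathbf n)=\cos(\theta\cdot\mathbf n)+O(L\sqrt\epsilon/\eta).$$

The first two choices of $\mathbf n$ determine each component up to sign, and the third relates the signs. ∎

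**Lemma 5.** *Let $J_1,J_2$ be $\mathcal T$-odd Hermitian $4\times4$ matrices such that $J_u=u_1J_1+u_2J_2$ is invertible for every unit $u\in\mathbb R^2$. There is a $\mathcal T$-even Hermitian $\Delta$ with these properties:*

- *The eigenvalues of $\Delta-J_1$ have signs $(-,0,0,+)$.*
- *The compression of every $J_u$ to the kernel has negative determinant.*
- *Every nonzero Hermitian matrix supported on the kernel has a nonzero $\mathcal T$-even part.*

*If $\|J_u^{\pm1}\|\le y$ with $y$ large, then $\|\Delta\|\le y^{O(1)}$ and these properties hold with margins $y^{-O(1)}$.*

*Proof.* Rescale the eigenvectors of $J_1$, which come in time-reversed pairs. This gives a congruence commuting with $\mathcal T$ after which

$$J_1=\Lambda\otimes1,\qquad J_2=\beta J_1+\sum_kS_k\otimes\sigma_k,\qquad \Lambda=\begin{pmatrix}0&-i\\i&0\end{pmatrix},$$

with $S_k$ real symmetric. Put $S(\mathbf m)=\sum m_kS_k$.

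Some unit $\mathbf m$ has $\det S(\mathbf m)<0$. Otherwise the $S(\mathbf m)$ would form a linear space of semidefinite matrices, which has dimension at most one. Then $J_2-\beta J_1=S_0\otimes\mathbf m_0\cdot\boldsymbol\sigma$ with $S_0\ge0$ and $|\mathbf m_0|=1$, and adding $\sqrt{\det S_0}\,J_1$ would give a singular matrix.

Take $\Delta=\Lambda\otimes\mathbf m\cdot\boldsymbol\sigma$. The kernel is $\mathbb C^2\otimes|\mathbf m\rangle$, and the other eigenvalues are $\pm2$. The compression of $J_u$ has determinant $-(u_1+\beta u_2)^2+u_2^2\det S(\mathbf m)<0$. The even part of $\tau\otimes|\mathbf m\rangle\langle\mathbf m|$ is $\frac12(\mathrm{Re}\,\tau\otimes1+i\,\mathrm{Im}\,\tau\otimes\mathbf m\cdot\boldsymbol\sigma)$.

The congruence has condition number $y^{O(1)}$. The remaining margin, $-\min_{\mathbf m}\det S(\mathbf m)$, is continuous and positive on the compact set of admissible $J_2$, so (F3) bounds it below. ∎

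We can now construct odd doublets. Set

$$\eta=e^{-(C\gamma+2\varepsilon)L},$$

with $C$ as in (10). All exponents below are absolute, and $\mathrm{poly}\le\eta^{-1}$ for large $L$.

Put the twists on seams away from $B_0$, and let $h=H(B_0,B_0)$, which has six real coordinates. Let $\Psi_\theta c$ be the solution of $(H(\theta)-E)\psi=0$ off $B_0$ with values $c\in\mathbb H^2$ on $B_0$. Define the self-energy by

$$\Psi_\theta^*(H(\theta)-E)\Psi_\theta=h-E-\Sigma(\theta),$$

and put $J_j=\partial_j\Sigma(0)$. These matrices are $\mathcal T$-odd. Neither $\Psi$ nor $\Sigma$ depends on $h$. We claim that the following conditions on the remaining parameters hold together with probability bounded below.

- **(G1)** All hoppings are at most $L$, and $\|G^{B_0}\|\le L^3$.
- **(G2)** $\Psi_0c$ is $\eta$-spread for every unit $c$.
- **(G3)** $\max_x|\mathrm{tr}\,\Psi_0(x)M\Psi_0(x)^*|\ge\eta\|M\|$ for every $\mathcal T$-even Hermitian $M$.
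- **(G4)** $\|J_u^{-1}\|\le\eta^{-4}$ for every unit $u$.
- **(G5)** $\|E+\Sigma(0)\|\le W/8$.

The first four hold with high probability. For (G1) this follows from (F1). For (G2) it follows from (10), because $\Psi_0(Y)=G(Y,B_0)G(B_0,B_0)^{-1}$.

For (G3), take $B_0$ horizontal and consider the ladder of four rungs above it. Let $F$ be the determinant of the six linear functionals of $M$ obtained at $a$, $b$ and the four sites above $a$. It is rational of bounded degree in the parameters touching the ladder. Its denominator is a power of the Schur determinant on the ladder, whose logarithm is tame.

Evaluate $F$ with the ladder cut from all other sites except $B_0$, with $w=E+1$, with rungs $-\epsilon q_k$ for $(q_k)=(1,\mathbf i,\mathbf j,\mathbf k)$, and with real legs much smaller than $\epsilon$. At height $k$, $\Psi_0$ is then proportional to $(1,\epsilon(q_1+\dots+q_k))+O(\epsilon^2)$. So $F$ takes a fixed nonzero value for small $\epsilon$. By (F2), $-\ln|F|$ is tame. With (G1), this gives (G3).

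For (G4), let $f$ be the least singular value of $J_u$, minimized over $u$. The spectrum of $J_u$ is symmetric, so at a minimizer there is a unit $c$ with $J_uc=fc$. We can also arrange $c^*J_{u^\perp}c=0$. If $f>0$, this follows from minimality. If $f=0$, it follows because this form changes sign under $c\mapsto\mathcal Tc$ on the connected unit sphere of the kernel.

Select $(u,c)$ semialgebraically. Then $\delta f=c^*(\delta J)_uc$ almost everywhere. Since $\delta\Sigma=-\Psi_\theta^*\,\delta H\,\Psi_\theta$, Eq. (6) identifies the components of $-\nabla f$, up to factors of two, with those of

$$\partial_\lambda\rho_{\psi_\lambda}(x,y)\big|_{\lambda=0}=\psi_0(x)\big[r(x)+\overline{r(y)}\big]\overline{\psi_0(y)}.$$

Here $\psi_\lambda=\Psi_{\lambda u}c$ and $r=\psi_0^{-1}\partial_\lambda\psi_\lambda|_{\lambda=0}$. The expression vanishes identically within $B_0$.

If (G2) holds and $|\nabla f|<\eta^3$, then $r$ changes by $O(\eta)$ at each step of a path on which $|\psi_0|\ge\eta$. But $r(x+L\mathbf n)=r(x)+i\,u\cdot\mathbf n$, which is impossible for both $\mathbf n=\mathbf e_1$ and $\mathbf n=\mathbf e_2$. Hence $|\nabla f|\ge\eta^3$. By (F3) and (5), the probability that (G2) holds and $f<\eta^4$ is at most $\mathrm{poly}\cdot\eta$.

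For (G5), choose $w_0\ne E$ with $|w_0|<W/16$, and outside neighbors $a',b'$ of $a,b$. Require $w_{a'},w_{b'}$ to be close to $w_0$, and $H_{aa'},H_{bb'}$ close to $|w_0-E|$. Require all other bonds at these four sites, except $B_0$, to be small, and the Green function of the remaining sites to be bounded near them. This has probability bounded below, and it makes $\Sigma(0)$ close to $w_0-E$. The claim follows.

Assume (G1)–(G5). For $|\theta|\le L^{-5}$, the operator with $B_0$ deleted has no eigenvalue at $E$, and the derivatives of $\Sigma$ and $\Psi$ are at most $\mathrm{poly}$. Take $\theta^*=(\theta_*,0)$, where $\theta_*$ is a sufficiently high power of $\eta$. Decompose

$$\Sigma(\theta^*)=\Sigma_{\rm even}+\theta_*J,\qquad J=J_1+O(\mathrm{poly}\cdot\theta_*).$$

Apply Lemma 5 to $(J,J_2)$ and set $h=E+\Sigma_{\rm even}+\theta_*\Delta$. The Schur complement at $\theta^*$ is $\theta_*(\Delta-J)$. The deleted operator has an even number of levels below $E$, by Kramers degeneracy at $\theta=0$, and the Schur complement adds one. We have therefore made a crossing between levels $2m$ and $2m+1$ for some $m$.

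This crossing has $\|h\|<W/4$ and the following properties.

- **(R1)** $|z-E|\le\eta$ and $|\theta|\le\eta$. Both $\theta_1$ and the distance from $z$ to the other levels are at least $\eta^{O(1)}$.
- **(R2)** $\det(u_1v_1+u_2v_2)\le-\eta^{O(1)}$ for every unit $u$.
- **(R3)** Let $\tau_0$ be a unit Hermitian matrix trace-orthogonal to $1,v_1,v_2$. Then $|\mathrm{Tr}\,\tau_0v_s|$ and $\max_x|\rho_{\tau_0}(x,x)|$ are at least $\eta^{O(1)}$, for a suitable coordinate $s$ of $h$.
- **(R4)** Every normalized eigenfunction at the crossing is $\eta^{O(1)}$-spread.

Indeed, the eigenspace is $\Psi_{\theta^*}\ker(\Delta-J)$, and the $v_j$ are represented by the compressions of $-\partial_j\Sigma(\theta^*)$. Replacing $\theta^*$ by $0$ in $\Psi$ and $\partial_j\Sigma$ costs $\mathrm{poly}\cdot\theta_*$, which is below the margins of Lemma 5. That lemma gives (R1) and (R2), and (G2) gives (R4). It also shows that the restriction of $\tau_0$ to $B_0$ has a $\mathcal T$-even part of size at least $\eta^{O(1)}$. This gives the first half of (R3), and (G3) gives the second.

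Call a crossing between doublets *regular* if it satisfies these bounds, with $\|h\|<W/4$ and hoppings at most $L$. Near such a crossing, the two levels are described by a $2\times2$ Hamiltonian with derivatives at most $\eta^{-O(1)}$. By (R2) and (R3), the Jacobian of its traceless part in $(\theta,s)$ has an inverse of norm at most $\eta^{-O(1)}$.

The inverse function theorem now has two consequences. First, no other crossing on the same $s$-line lies within $\eta^{A_0}$ in $(\theta,z,s)$, for some $A_0$. Second, the crossing persists, with slightly weaker bounds, when the other five coordinates of $h$ move by $\eta^{O(1)}$. We include this slack in the definition of regularity. The density of $h$ is bounded below in this region. Hence, for one of the six choices of $s$,

$$\mathbb P_{\omega'}(\text{there is a regular crossing})\ge\eta^{A}.\tag{11}$$

It remains to exclude a second crossing, at a distant twist or energy, that undoes the change of parity. By Lemma 1, crossings are locally smooth functions of $\omega'$ almost everywhere. For $\tau$ trace-orthogonal to $v_1,v_2$, first-order perturbation theory gives

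$$\mathrm{Tr}\,\tau\,\nabla_{\omega'}H=(\mathrm{Tr}\,\tau)\nabla z-(\mathrm{Tr}\,\tau v_s)\nabla s.$$

On this plane of matrices, $\tau\mapsto(\mathrm{Tr}\,\tau,\mathrm{Tr}\,\tau v_s)$ is a bijection onto $\mathbb R^2$. Let $(\theta,z,s)$ be a regular crossing and $(\theta',z',s')$ any crossing. Given $\tau$ at the first, choose $\tau'$ at the second with the same two traces. By (6),

$$|\rho_\tau-\rho_{\tau'}|\le C|\mathrm{Tr}\,\tau|\,|\nabla(z-z')|+C|\mathrm{Tr}\,\tau v_s|\,|\nabla(s-s')|.\tag{12}$$

Choose $A_1$ large, then $A_2=A_1+A+1$, then $A_3$ large, and finally $A_4=A_3+A+1$. Crossings solve $\det(H(\theta)-z)=\partial_z\det(H(\theta)-z)=0$. On a coordinate line, a point where $z-z'$ or $s-s'$ takes a given value with nonzero derivative is an isolated solution of a system of the kind in (F3). So (5) applies to both functions. Except with probability $\mathrm{poly}\cdot\eta^{A+1}$, every pair of crossings satisfies

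$$|s-s'|\le\eta^{A_4}\ \Rightarrow\ |\nabla(s-s')|\le\eta^{A_3},\qquad |z-z'|\le\eta^{A_2}\ \Rightarrow\ |\nabla(z-z')|\le\eta^{A_1}.$$

Suppose these implications hold and $|s-s'|\le\eta^{A_4}$. Use (12) with the traceless matrix $\tau_0$, and subtract the second identity in (6) at the two crossings. This gives

$$|z-z'|\,|\rho_{\tau_0}(x,x)|\le\mathrm{poly}\cdot\eta^{A_3}.$$

By (R3), $|z-z'|\le\eta^{A_2}$, so both gradients in (12) are small.

The determinant is a Lorentz form on Hermitian $2\times2$ matrices. By (R2) it is negative definite on the span of $v_1,v_2$, so the orthogonal complement of that span contains a null vector. Consequently there is a normalized eigenfunction $\varphi$ with $\langle\varphi,v_1\varphi\rangle=\langle\varphi,v_2\varphi\rangle=0$. Apply (12) to $\tau=|\varphi\rangle\langle\varphi|$. By (R4) and Lemma 4, $\theta'$ lies within $\eta^{A_0}/3$ of $\pm\theta$ if $A_1$ is large. Local uniqueness shows that the second crossing is the first one or its time reverse.

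Thus, with probability at least $\eta^A/2$ over $\omega'$, there is a regular crossing such that the interval $(s-\eta^{A_4},s+\eta^{A_4})$ contains no crossings but the pair at $\pm\theta$. The parity $\nu_m$ is constant on each half of this interval and differs between them. On one half the $m$th doublet is odd, and by (R1) its energy at $\theta=0$ is within $\mathrm{poly}\cdot\eta$ of $E$. Therefore

$$N_L(I)\ge c\,\eta^{A+A_4}$$

for all large $L$. Letting $\varepsilon\to0$ proves part (a). ∎

The theorem places the exponential decay rate of $N_L$ between $\mu/50$ and $C_*\gamma$, that is, between multiples of the inverse averaged and inverse typical localization lengths. If those two lengths diverge with a common exponent, as one-parameter scaling assumes, then the length defined by counting odd doublets has the same exponent. The equality of the critical points needs no such assumption.

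The scope of the result should be stated clearly. At a delocalized energy we obtain $N_L\ge e^{-o(L)}$, which separates the two regimes but is far weaker than the finite density of topological states suggested by the numerics.$^{5}$ The hopping noise may be arbitrarily weak, but the proof needs $\kappa>0$. The invariant is the Chern parity, and we make no claim about the Zeeman-regularized integers of Ref. 5. We also do not prove that a metallic phase exists.

In conclusion, for the spin-orbit model (1), at every energy and disorder strength, localization is equivalent to the exponential rarity of topological Kramers doublets. The coincidence of the topological and Anderson transitions, proposed in Ref. 5 on numerical grounds, holds exactly in this form and does not depend on any bulk topological phase.

---

$^{1}$ E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

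$^{2}$ OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, github.com/openai/math (2026).

$^{3}$ S. Hikami, A. I. Larkin, and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980); T. Ando, Phys. Rev. B **40**, 5325 (1989).

$^{4}$ D. P. Arovas *et al.*, Phys. Rev. Lett. **60**, 619 (1988); Y. Huo and R. N. Bhatt, Phys. Rev. Lett. **68**, 1375 (1992).

$^{5}$ D. N. Sheng and Z. Y. Weng, arXiv:cond-mat/9609147 (1996).

$^{6}$ C. L. Kane and E. J. Mele, Phys. Rev. Lett. **95**, 146802 (2005); L. Fu and C. L. Kane, Phys. Rev. B **74**, 195312 (2006); J. E. Moore and L. Balents, Phys. Rev. B **75**, 121306 (2007).

$^{7}$ A. M. Essin and J. E. Moore, Phys. Rev. B **76**, 165307 (2007).

$^{8}$ L. Fu and C. L. Kane, Phys. Rev. Lett. **109**, 246605 (2012).

$^{9}$ F. Germinet, A. Klein, and J. H. Schenker, Ann. Math. **166**, 215 (2007); H. Schulz-Baldes, arXiv:1311.0379; H. Katsura and T. Koma, arXiv:1508.05485; G. Panati, C. Rojas-Molina, and V. Rossi, arXiv:2604.27194.

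$^{10}$ A. Bols, arXiv:2610.08278.

$^{11}$ F. Wegner, Z. Phys. B **44**, 9 (1981).

$^{12}$ A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001). The lower tail in (F2) is their small-ball inequality for log-concave laws; the upper tail is elementary.

$^{13}$ S. Basu, R. Pollack, and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. (Springer, 2006); J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

$^{14}$ M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984). For changes of Chern integers and parities at degeneracies, see P. N. Walker and M. Wilkinson, Phys. Rev. Lett. **74**, 4055 (1995); S. Murakami *et al.*, Phys. Rev. B **76**, 205304 (2007).

$^{15}$ J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968); M. P. W. Zerner, Ann. Appl. Probab. **8**, 246 (1998).

$^{16}$ F. Germinet and A. Klein, Commun. Math. Phys. **222**, 415 (2001).

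$^{17}$ M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

$^{18}$ N. Minami, Commun. Math. Phys. **177**, 709 (1996); J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. **135**, 201 (2009).
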